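\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{alphCor}[alphThm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{appprop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{recollect}[thm]{Recollection}
\newtheorem{setting}[thm]{Setting}

\newcommand{\Cat}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\St}{\mathrm{St}}
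\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\Aone}{\mathbb{A}^1}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Far}{Far}
\DeclareMathOperator*{\colim}{colim}

\title[Norms of arbitrary index on localizing motives]{Multiplicative norms of arbitrary index on equivariant localizing motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hilman and Ramzi proved that the norms of a finite group preserve motivic equivalences of equivariant stable categories. We remove the finiteness of the group. Let $G$ be any Lie group, for instance a compact or a discrete one, and let $H$ be an open subgroup. The norm $\N_H^G$ preserves motivic equivalences whenever the index is finite, and a derived version does so for every index.

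Our main result concerns commensurated subgroups, such as normal ones, of arbitrary index. The norm itself preserves motivic equivalences of augmented categories if and only if every element of $G$ has a positive power in $H$, and it always preserves their $\Aone$-motivic equivalences. No isomorphism conjecture is assumed for $G$. We also show that removing the augmentation, for the trivial subgroup of a discrete group, is equivalent to the Farrell--Jones conjecture for torsion groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tensor powers are the simplest nonlinear operations on stable categories. Once their permutation symmetry is remembered, a localizing invariant has no evident reason to respect them. The main theorem of Hilman and Ramzi \cite[Thm.~A]{HR} says that it does: for a finite group $G$ and a subgroup $H$, the norm $\N_H^G\colon\Cat_H\to\Cat_G$ preserves motivic equivalences. This is the source of the multiplicative norms on equivariant motives and on nonconnective algebraic K-theory.

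This paper asks how much finiteness the theorem needs. We find that the group is irrelevant when the index is finite, and that for infinite index the relevant condition is torsion. Throughout, ``category'' means $\infty$-category.

\subsection{The main results}
Let $G$ be a Lie group with any number of components, so that all discrete groups are allowed. We write $\Cat_G$ for the category of perfect $G$-stable categories which are genuine with respect to the compact subgroups (Definition~\ref{defn:genuine}). For finite $G$ this is the category used in \cite{HR}, and for compact $G$ it is that of Hilman--Juran--Stewart \cite{HJS}. A map is a \emph{motivic equivalence} if all finitary localizing invariants of $\Cat_G$ invert it. It is an \emph{$\Aone$-motivic equivalence} if all the $\Aone$-invariant ones do.

For an open subgroup $H$, the norm $\N_H^G\A$ is a tensor product indexed by $G/H$. An infinite tensor product requires $\A$ to be \emph{pointed}, that is, equipped with a map $\one\to\A$ from the unit. We call $\A$ \emph{augmented} if this map comes with a retraction. For finite index the base point plays no role.

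\begin{alphThm}[cf.~\S\ref{subsec:proofs}]\label{A}
Let $H$ be an open subgroup of a Lie group $G$.
\begin{enumerate}
\item If $H$ has finite index, then $\N_H^G\colon\Cat_H\to\Cat_G$ preserves motivic equivalences.
\item For any index, let $\A\to\B\xrightarrow{f}\B'$ be pointed maps such that $\A\to\B$ and $\A\to\B'$ are fully faithful. If $f$ is a motivic equivalence, then so is $\N_H^Gf$.
\end{enumerate}
The same holds for $\Aone$-motivic equivalences.
\end{alphThm}

For finite $G$, part (1) is the theorem of Hilman and Ramzi. Part (2) asks that $f$ leave the endomorphisms of the base point unchanged. This excludes every noninvertible map of rings, and such maps are the real difficulty in infinite index. Our main theorem treats them. Recall that $H$ is \emph{commensurated} if $H\cap gHg^{-1}$ has finite index in $H$ for all $g\in G$. This covers normal subgroups, subgroups of finite index, and finite subgroups of discrete groups.

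\begin{alphThm}[cf.~Theorem~\ref{thm:infinite} and \S\ref{subsec:proofs}]\label{B}
Let $H$ be an open commensurated subgroup of a Lie group $G$.
\begin{enumerate}
\item The norm $\N_H^G$ preserves motivic equivalences of augmented categories if and only if every element of $G$ has a positive power in $H$.
\item The norm $\N_H^G$ always preserves $\Aone$-motivic equivalences of augmented categories.
\end{enumerate}
The condition in (1) is necessary for every open subgroup $H$.
\end{alphThm}

In particular, for a discrete group $G$, the norm $\N_e^G$ preserves motivic equivalences of augmented categories exactly when $G$ is a torsion group. This includes the Grigorchuk group and all Burnside groups.

One would like Theorem~\ref{B}(1) for all open subgroups and all pointed categories. We do not prove this unconditionally, and the next result identifies what is missing. A discrete group $\Gamma$ is a \emph{Farrell--Jones group} if the assembly map $\colim_{\Gamma/L}K(\sC_{hL})\to K(\sC_{h\Gamma})$, indexed by the orbits with virtually cyclic $L$, is an equivalence for all $\sC\in\Fun(B\Gamma,\Cat)$. We write $W_GC$ for the Weyl group of a subgroup $C$.

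\begin{alphThm}[cf.~\S\ref{subsec:proofs}]\label{C}
Let $G$ be a Lie group.
\begin{enumerate}
\item Suppose that $\pi_0W_GC$ is a Farrell--Jones group for all compact $C\leq G$, and let $H$ be any open subgroup. Then $\N_H^G$ preserves all motivic equivalences of pointed categories if and only if every element of $G$ has a positive power in $H$.
\item If $G$ is discrete, then $\N_e^G$ preserves all motivic equivalences of pointed categories if and only if $G$ is a torsion group and $W_GC$ is a Farrell--Jones group for all finite $C\leq G$.
\end{enumerate}
\end{alphThm}

Here is an outline of the proof of Theorem~\ref{B}. Geometric fixed points, with their Weyl group actions, detect motivic equivalences. This reduces us to ordinary categories with a group action. There we must show that an augmented infinite tensor product has the motive of the unit, modulo motives induced from subgroups with finite orbits. We approximate the tensor product by graph products, in which only nearby factors commute. The key construction is an automaton which reads a word in the graph product and writes a word in a free product. Together with the theorem on \emph{finite} norms, it reduces the problem to free products, and these are governed by groups acting on trees.

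\subsection{Applications}
As in \cite{HR}, preservation of motivic equivalences lets the norms descend. The first statement below extends the construction of norms on motives in \cite[Thm.~B]{HR} to compact Lie groups.

\begin{alphCor}[cf.~\S\ref{subsec:proofs}]\label{D}
Let $G$ be a Lie group.
\begin{enumerate}
\item If $G$ is compact, the fiberwise Dwyer--Kan localization of $G/C\mapsto\Cat_C$ at the motivic equivalences has a unique structure of finite-index norms for which the localization functor is normed.
\item For every open $H\leq G$ there is a functor $\mathbb L\N_H^G$ on pointed categories which preserves all motivic equivalences. It has a natural map $\mathbb L\N_H^G\A\to\N_H^G\A$, which is a motivic equivalence whenever $\one\to\A$ is fully faithful.
\end{enumerate}
\end{alphCor}

\subsection{Relation to other work}
The closest work is \cite{HR}, which builds on \cite{BGT,RSW}. Our argument for finite index adapts its central idea, that a norm becomes a localizing invariant modulo induced motives. The finite-index norms on stable categories for compact Lie groups were constructed in \cite{HJS}. Analogues for $C^*$-algebras and finite tensor powers are due to Izumi \cite{Izu} and Bunke \cite{Bun}.

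Infinite tensor powers have been studied under the name of Bernoulli shifts. Li \cite{Li} and Chakraborty--Echterhoff--Kranz--Nishikawa \cite{CEKN} treat operator K-theory, assuming the Baum--Connes conjecture with coefficients. Kranz and Nishikawa \cite{KN} treat the algebraic K-theory of additive categories, assuming the Farrell--Jones conjecture and regularity, and they suggest a motivic approach. Sufficiency in Theorem~\ref{C} is a motivic form of their going-down argument. Theorem~\ref{B} needs neither assumption.

Part (1) of Theorem~\ref{B} uses theorems of Bunke--Kasprowski--Winges \cite{BKW}, Efimov \cite{Efi} and Willis \cite{Wil}, applied to auxiliary groups. Part (2) does not. Several of our devices are borrowed from other subjects. Graph products as approximations to wreath products appear for example in \cite{KM}. The automaton is modelled on the normal form of Cartier and Foata \cite{CF}. The sum over sets of states is Manning's counting trick \cite{Man}, and the markers in the appendix are those of Krieger \cite{Kri}.

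\subsection{Organization of the paper}
In \S\ref{sec:elements} we set up motives of categories with a group action and filter their tensor products. The heart of the paper is \S\ref{sec:borel}, which proves the main results in that setting. In \S\ref{sec:genuine} we pass to genuine equivariant categories and deduce the theorems above. Appendix~\ref{app} contains the argument about trees.

\section{Elements}\label{sec:elements}

In this section and the next, $G$ is a Lie group, $G$-sets are discrete, and \emph{subgroups are open}. Thus $G$-sets and subgroups are the same as those of $\pi_0G$.

\subsection{Borel motives and families}

\begin{nota}
We write $\Cat(G)=\Fun(BG,\Cat)$, with unit $\one=\Sp^\omega$. Tensor products, colimits and Karoubi sequences are computed on underlying categories. We write $\Ind$ for Ind-completion and $\ind_L^G$ for induction, which is a direct sum over $G/L$.

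For a small category or a monoid $J$ with $G$-action, put $\Perf(J)=\Fun(J\op,\Sp)^\omega$. The map $J\to *$ induces $\ev_1\colon\Perf(J)\to\one$. If $J$ is a discrete monoid in which $J\setminus\{1\}$ is an ideal, sending this ideal to zero gives a second functor $\ev_0\colon\Perf(J)\to\one$.
\end{nota}

\begin{recollect}
A \emph{finitary localizing invariant} is a functor to a presentable stable category which preserves zero objects and filtered colimits and sends Karoubi sequences to cofiber sequences. It is \emph{$\Aone$-invariant} if it inverts all maps $\sC\to\sC\otimes\Perf(\mathbb N)$. The category $\Cat(G)$ is compactly generated and its Karoubi sequences form an accessible category. Hence the construction of \cite{BGT} gives a universal finitary localizing invariant $\sU\colon\Cat(G)\to\Mot(G)$, and likewise a universal $\Aone$-invariant one.

We call these the \emph{plain variant} and the \emph{$\Aone$-variant}, and use the same notation for both. \emph{Statements hold in both variants unless one is specified.}
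\end{recollect}

Call a functor between categories of stable categories \emph{admissible} if it preserves Karoubi sequences and filtered colimits and commutes with $-\otimes\Perf(\mathbb N)$. By the universal property, admissible functors descend to colimit-preserving functors on motives, and so do natural transformations and adjunctions between them. Examples are restriction along any map $BG'\to BG$, induction, and $\sC\otimes-$. Colimits over groupoids, such as homotopy orbits, are also admissible: after Ind-completion they agree with the limits, so they preserve fully faithful functors.

\begin{defn}
Let $\F$ be a possibly empty family of subgroups, closed under conjugation and passage to subgroups. Let $\Mot(G;\F)$ be the quotient of $\Mot(G)$ by the localizing subcategory generated by the images of $\ind_L^G$ for $L\in\F$. A map is an \emph{$\F$-equivalence} if it is inverted there. We call $\F$ \emph{saturated} if it is closed under passage to overgroups of finite index. We also write $\F$ for its restriction to a subgroup.
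\end{defn}

Motivic equivalences are the case $\F=\emptyset$. By the projection formula, $\sC\otimes-$ descends to $\Mot(G;\F)$. So $\F$-equivalences are closed under tensor products, and $\Mot(G;\F)=0$ as soon as $\sU(\one)$ vanishes in it.

\begin{lem}\label{lem:separation}
Let $\F\subseteq\F'$. An $\F'$-equivalence whose restriction to each $L\in\F'$ is an $\F$-equivalence is itself an $\F$-equivalence.
\end{lem}
\begin{proof}
By the double coset formula, the adjunctions $\ind_L^G\dashv\res_L^G$ descend to $\Mot(-;\F)$. The cofiber of the map in $\Mot(G;\F)$ lies in the localizing subcategory generated by objects induced from $\F'$. It is also right orthogonal to these objects, so it is zero.
\end{proof}

We will use two kinds of contracting homotopy.

\begin{obs}\label{obs:graded}
Let $J$ be a $1$-category with $G$-action and an invariant degree functor $J\to\mathbb N$, and let $J_0$ be its degree zero part. Then $\Perf(J_0)\to\Perf(J)$ is an $\Aone$-motivic equivalence. Indeed, it has a retraction which kills the maps of positive degree. The map $\Perf(J)\to\Perf(J)\otimes\Perf(\mathbb N)$ given by the degree yields the identity under $\ev_1$, and the retraction followed by the inclusion under $\ev_0$.
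\end{obs}

\begin{lem}\label{lem:contract}
Let $\mathcal R\in\Cat(G)$ be pointed, with two augmentations $\ev_0$ and $\ev_1$. Suppose that $\ev_0$ is a Karoubi quotient with kernel $\I$, and that $\sU(\ev_1|_{\I})=0$ in $\Mot(G;\F)$. Let $\one\xrightarrow{\eta}\sC\xrightarrow{\epsilon}\one$ be augmented, and suppose there is $h\colon\sC\to\sC\otimes\mathcal R$ with $\ev_1h\simeq\id$ and $\ev_0h\simeq\eta\epsilon$. Then $\eta$ is an $\F$-equivalence.
\end{lem}
\begin{proof}
We have $\sU(\mathcal R)\simeq\sU(\one)\oplus\sU(\I)$, and $\sU(\ev_0)$ and $\sU(\ev_1)$ agree on both summands in $\Mot(G;\F)$. Tensoring with $\sC$ and composing with $h$ gives $\sU(\eta\epsilon)\simeq\id$.
\end{proof}

\begin{recollect}[Assembly]\label{rec:FJ}
Let $\Gamma$ be discrete, and work in the plain variant.
\begin{enumerate}
\item By \cite[Thm.~6.1]{Efi}, $\Mot(\Gamma)$ is self-dual under the pairing $(\sU\sC,\sU\D)\mapsto K((\sC\otimes\D)_{h\Gamma})$. In particular, the functors $K((\sC\otimes-)_{h\Gamma})$ are jointly conservative on it. By \cite[Prop.~6.3]{Efi}, $\Gamma$ is a Farrell--Jones group if and only if $\Mot(\Gamma;\mathcal{VC}yc)=0$, where $\mathcal{VC}yc$ is the family of virtually cyclic subgroups.
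\item A finitely generated $\Gamma$ is \emph{finitely $\F$-amenable} \cite{Bar} if it acts on a compact Euclidean retract $Z$ with the following property. There are $\Gamma$-simplicial complexes $W_n$ of uniformly bounded dimension with stabilizers in $\F$, and continuous maps $f_n\colon Z\to W_n$, such that
\[\sup_{z\in Z}\|f_n(gz)-gf_n(z)\|_1\longrightarrow0\quad\text{for every }g\in\Gamma.\]
In this case the K-theoretic assembly map for $\F$ is an equivalence for all coefficients $\sC\in\Cat(\Gamma)$, by \cite{BKW}. By (1), the map $\colim_{\Gamma/L,\,L\in\F}\sU(\ind_L^\Gamma\one)\to\sU(\one)$ is then an equivalence, so $\Mot(\Gamma;\F)=0$.
\end{enumerate}
\end{recollect}

\subsection{Tensor products over \texorpdfstring{$G$}{G}-sets}

Let $X$ be a $G$-set. An \emph{$X$-system} is a functor $\A\colon X_{hG}\to\Cat$, that is, an equivariant collection $(\A_x)_{x\in X}$. A map $f$ of $X$-systems is an $\F$-equivalence if each $f_x$ is one for the stabilizer $G_x$. For pointed $\A$ we set
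\[\N_X\A=\colim_{S\subseteq X\text{ finite}}\ \bigotimes_{x\in S}\A_x\ \in\Cat(G),\]
where the transition maps insert base points. For finite $X$ this does not depend on the base points, which may be taken to be zero.

\begin{lem}\label{lem:filtration}
Let $\A\to\B\to\sC$ be a Karoubi sequence of $X$-systems with $\A$ pointed. Then $\N_X\B$ has a natural exhaustive filtration $\N_X\A=\Fil_0\subseteq\Fil_1\subseteq\cdots$ by $G$-invariant thick subcategories, with natural equivalences
\[\Fil_n/\Fil_{n-1}\simeq\bigoplus_{S\subseteq X,\ |S|=n}\N_S\sC\otimes\N_{X\setminus S}\A\quad\text{in }\Cat(G).\]
\end{lem}
\begin{proof}
For finite $S$, the category $\B_S=\N_S\B\otimes\N_{X\setminus S}\A$ is a full subcategory of $\N_X\B$. Let $\Fil_n$ be generated by the $\B_S$ with $|S|\leq n$, and let $\B_{<S}$ be generated by the $\B_T$ with $T\subsetneq S$. We have equivariant functors
\[\Fil_n/\Fil_{n-1}\longleftarrow\bigoplus_{|S|=n}\B_S/\B_{<S}\longrightarrow\bigoplus_{|S|=n}\N_S\sC\otimes\N_{X\setminus S}\A,\]
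and we may forget the action to check that they are equivalences. The right one is, since tensor products preserve cofibers in each variable.

Let $\ell_x$ be the localization of $\Ind\N_X\B$ which kills $\A_x$ in the factor $x$. These functors commute, and we let $\ell_S$ be their composite over $x\in S$. For $b\in\B_S$, the fiber of $b\to\ell_Sb$ lies in $\Ind\B_{<S}$, and $\ell_Sb$ is right orthogonal to $\B_T$ whenever $S\not\subseteq T$. So in both $\B_S/\B_{<S}$ and $\Fil_n/\Fil_{n-1}$, maps into $b$ are computed as maps into $\ell_Sb$. Hence the left functor is fully faithful on each summand, and distinct summands have orthogonal images. These images generate.
\end{proof}

\section{Norms on Borel motives}\label{sec:borel}

\subsection{Finite \texorpdfstring{$G$}{G}-sets}

We prove the finite case modulo a family, because this is the form needed for infinite $G$-sets.

\begin{thm}\label{thm:finite}
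If $X$ is a finite $G$-set and $\F$ is saturated, then $\N_X$ preserves $\F$-equivalences.
\end{thm}
\begin{proof}
We induct on $|X|$, for all groups at once. The cases $|X|\leq1$ are trivial. The intransitive case follows from the induction hypothesis by taking tensor products. So let $X=G/H$, and identify $X$-systems with $\Cat(H)$.

Let $\F'$ consist of $\F$ and the subgroups which are not transitive on $X$. The theorem holds after restriction to any $L\in\F'$: either $\Mot(L;\F)=0$, or $L$ is intransitive. By Lemma~\ref{lem:separation}, it suffices to show that
\[E=\sU\N_X\colon\Cat(H)\longrightarrow\Mot(G;\F')\]
factors through $\Mot(H;\F)$.

The functor $E$ preserves zero objects and filtered colimits. In Lemma~\ref{lem:filtration}, the graded pieces with $0<n<|X|$ are induced from intransitive subgroups, and the top piece is $\N_X\sC$. So $E$ is localizing.

For $L\in\F$ contained in $H$, the category $\N_X(\ind_L^H\D)$ is a direct sum over the $G$-set of sections of $G/L\to G/H$. The stabilizer of a section has a subgroup of finite index which is conjugate into $L$, so it lies in $\F$. Thus $E$ vanishes on $\ind_L^H\D$.

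Finally, $\N_X(\A\otimes\Perf(\mathbb N))\simeq\N_X\A\otimes\Perf(\mathbb N^X)$. So in the $\Aone$-variant, $E$ is $\Aone$-invariant by Observation~\ref{obs:graded}.
\end{proof}

\begin{cor}\label{cor:derived}
Let $X$ be any $G$-set, and let $\A\to\B\xrightarrow{f}\B'$ be maps of pointed $X$-systems with $\A\to\B$ and $\A\to\B'$ fully faithful. If $f$ is a motivic equivalence, then so is $\N_Xf$.
\end{cor}
\begin{proof}
The map $\B/\A\to\B'/\A$ is a motivic equivalence. Apply Theorem~\ref{thm:finite} to each finite $S\subseteq X$ and its stabilizer. This shows that $\N_Xf$ is a motivic equivalence on all graded pieces in Lemma~\ref{lem:filtration}.
\end{proof}

Let $\F_X$ be the saturated family of subgroups all of whose orbits on $X$ are finite.

\begin{cor}\label{cor:reduce}
Let $f$ be a motivic equivalence of pointed $X$-systems. If $\N_Xf$ is an $\F_X$-equivalence, then it is a motivic equivalence.
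\end{cor}
\begin{proof}
Over $L\in\F_X$, the map $\N_Xf$ is the filtered colimit of the $\N_Sf$ for finite $L$-invariant $S$. Now use Theorem~\ref{thm:finite} and Lemma~\ref{lem:separation}.
\end{proof}

\subsection{Commensurated \texorpdfstring{$G$}{G}-sets}

\begin{setting}\label{setting}
In this subsection $X$ is a \emph{commensurated} $G$-set: every stabilizer has only finite orbits on $X$. A subgroup with one finite orbit then lies in $\F=\F_X$. In the plain variant, we also assume that every element of $G$ has only finite orbits on $X$. In the $\Aone$-variant we assume nothing more.
\end{setting}

\begin{thm}\label{thm:infinite}
In Setting~\ref{setting}, the map $\one\to\N_X\A$ is an $\F$-equivalence for every augmented $X$-system $\A$. Consequently, $\N_X$ preserves motivic equivalences of augmented $X$-systems.
\end{thm}

We first reduce this to a statement about a single kind of monoid. Let $\Lambda$ be a $G$-invariant simple graph whose vertices lie in $X$, with finitely many orbits of vertices and edges. It has bounded degree, because $X$ is commensurated. Let $M$ be the monoid generated by the vertices, subject to
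\[x^2=x,\qquad xy=yx\quad\text{for adjacent }x,y.\]
Let $\I_M\subseteq\Perf(M)$ be the thick subcategory generated by the images of the idempotents $x$ on the free module of rank one.

\begin{prop}\label{prop:key}
The functor $\ev_1\colon\I_M\to\one$ induces the zero map in $\Mot(G;\F)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}, given Proposition~\ref{prop:key}]
Put $\N_\Lambda\A=\colim_\sigma\N_\sigma\A$, where $\sigma$ runs through the poset of cliques of $\Lambda$, including the empty one. The poset of finite subsets of $X$ is the filtered union of these posets. So $\N_X\A$ is the filtered colimit of the $\N_\Lambda\A$ in $\Cat(G)$, and it suffices to show that $\one\to\N_\Lambda\A$ is an $\F$-equivalence.

Let $\mathbb B=\{1,e\}$ with $e^2=e$, and let $\D=\Perf(\mathbb B)$, pointed by the free module. The pair $(\ev_0,\ev_1)$ identifies $\D$ with $\one\times\one$. If $\eta$ and $\epsilon$ are the base point and augmentation of $\A$, then $(\eta\epsilon,\id)\colon\A\to\A\times\A\simeq\A\otimes\D$ is pointed. It induces
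\[h\colon\N_\Lambda\A\longrightarrow\N_\Lambda\A\otimes\N_\Lambda\D\]
with $\ev_1h\simeq\id$ and $\ev_0h\simeq\eta\epsilon$.

The functor $\ev_0\colon\N_\Lambda\D\to\one$ is the Karoubi quotient by the thick subcategory $\I$ generated by the images of the idempotents $e_x$. Indeed, this holds for each $\N_\sigma\D=\Perf(\mathbb B^\sigma)$, quotients commute with colimits, and the poset of cliques is contractible. The maps $\mathbb B^\sigma\to M$ give a functor $\N_\Lambda\D\to\Perf(M)$ which commutes with $\ev_1$ and sends $\I$ into $\I_M$. So Lemma~\ref{lem:contract} applies. The last assertion of the theorem follows by two-out-of-three and Corollary~\ref{cor:reduce}.
\end{proof}

We now prove the proposition. Everything in it is restricted from $\pi_0G$, so we assume that $G$ is discrete. We may also assume that $\Lambda$ is nonempty.

We begin with free products. Let $B$ be the $G$-set of nonempty cliques of $\Lambda$. A subgroup has a finite orbit on $B$ exactly when it lies in $\F$, and then all its orbits on $B$ are finite. Let $P$ be the monoid generated by the elements $b\in B$, subject only to $b^2=b$. Its elements are the words in which consecutive letters are distinct.

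\begin{lem}\label{lem:free}
The map $\one\to\Perf(P)$ is an $\F$-equivalence. Moreover, for each $k\geq1$, the two functors $\Perf(P\wr\Sigma_k)\to\Perf(\Sigma_k)$ induced by $\ev_0$ and $\ev_1$ agree in $\Mot(G;\F)$.
\end{lem}
\begin{proof}
Let $\I_P$ be the thick subcategory generated by the right modules $\Sigma^\infty_+bP$. Since $P\setminus\{1\}=\coprod_bbP$, we have a cofiber sequence
\[\bigoplus_b\Sigma^\infty_+bP\longrightarrow\Sigma^\infty_+P\longrightarrow\mathbb S.\]
Its first term lies in $\Ind\I_P$ and its last term is right orthogonal to $\I_P$. Hence $\ev_0\colon\Perf(P)\to\one$ is the Karoubi quotient by $\I_P$. We apply Lemma~\ref{lem:contract} to the diagonal $P\to P\times P$, so we need $\ev_1|_{\I_P}$ to vanish in $\Mot(G;\F)$.

Let $Q$ be the quiver with vertex set $B$ and one arrow $b\to b'$ for each pair $b\neq b'$. The set $b'Pb$ is the set of paths from $b$ to $b'$. So $\I_P\simeq\Perf(\mathrm{Path}\,Q)$, where $\mathrm{Path}\,Q$ is the free category on $Q$.

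In the $\Aone$-variant, grade the paths by length. Observation~\ref{obs:graded} gives $\sU(\I_P)\simeq\sU(\bigoplus_B\one)$, which is zero in $\Mot(G;\F)$. In the plain variant, $\ev_1$ factors through $\Perf(|Q|)$, where $|Q|$ is the homotopy type of $Q$. Now $Q$ is a filtered union of subquivers with finitely many orbits, and these are locally finite. So $\sU\Perf(|Q|)$ is zero in $\Mot(G;\F)$ by Proposition~\ref{prop:tree}.

For the second claim, let $G\times\Sigma_k$ act on $\{1,\dots,k\}$, and use the saturated family of subgroups whose image in $G$ lies in $\F$. By Theorem~\ref{thm:finite}, the map $\one\to\Perf(P)^{\otimes k}$ is an equivalence for this family. Taking $\Sigma_k$-orbits shows that $\Perf(\Sigma_k)\to\Perf(P\wr\Sigma_k)$ is an $\F$-equivalence. Both functors are retractions of it.
\end{proof}

The following automaton relates $M$ to $P$. It keeps a clique $a$ in memory. When it reads a vertex far from $a$, it writes the letter $a$ and starts a new clique.

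\begin{cons}\label{cons:automaton}
Write $\lk(y)$ for the set of neighbours of $y$ in $\Lambda$. Write $\Far(a)$ for the set of vertices at distance greater than $2$, possibly infinite, from a clique $a$. A \emph{state} is a pair $(a,D)$ with $a\in B$ and $D\subseteq\bigcap_{x\in a}\lk(x)$. Let $\St$ be the $G$-set of states. For a vertex $y$ and $(a,D,w)\in\St\times P$, put
\[
y\cdot(a,D,w)=
\begin{cases}
(a\cup\{y\},\ D\cap\lk(y),\ w)&\text{if }y\in D,\\
(\{y\},\ \Far(a)\cap\lk(y),\ aw)&\text{if }y\in\Far(a),\\
(a,D,w)&\text{otherwise.}
\end{cases}
\]
In the last case we call $y$ \emph{idle} at $(a,D)$. Let $\St_y$ be the set of states at which $y$ is idle.
\end{cons}

\begin{lem}\label{lem:automaton}
These formulas define an action of $M$ on $\St\times P$ which covers an action on $\St$, commutes with right multiplication by $P$, and is compatible with $G$. The image of $y$ is $\St_y\times P$, and the sets $\St_y$ are finite of uniformly bounded size.
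\end{lem}
\begin{proof}
After $y$ has acted, it is idle. This gives $y^2=y$ and identifies the image. If $y$ is idle at $(a,D)$, then $a$ lies within distance $3$ of $y$. As $\Lambda$ has bounded degree, this bounds $|\St_y|$.

Let $y$ and $z$ be adjacent. If $z$ is idle at $(a,D)$, it remains idle after $y$ acts. This is clear unless $y\in\Far(a)$, and in that case $z\notin\Far(a)\cap\lk(y)$ and $z$ has distance $1$ from $\{y\}$. So $yz$ and $zy$ have the same effect if either vertex is idle.

Suppose neither is idle. If $y\in D$, then $z$ is within distance $2$ of $a$, so $z\in D$ too. Thus both lie in $D$, or both lie in $\Far(a)$. In either order, the result is respectively
\[(a\cup\{y,z\},\ D\cap\lk(y)\cap\lk(z),\ w)\quad\text{or}\quad(\{y,z\},\ \Far(a)\cap\lk(y)\cap\lk(z),\ aw).\]
The remaining assertions are visible from the formulas.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
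Say that a pointed simplicial set $Y$ with an action of $M\rtimes G$ has \emph{finite rank} if $xY$ is finite for every vertex $x$. Tensoring with $\Sigma^\infty Y$ over $\Sigma^\infty_+M$ sends the image of $x$ to $\Sigma^\infty xY$. It therefore defines a map $\I_M\to\one$ in $\Cat(G)$, and we write $[Y]$ for its class in $\Mot(G;\F)$. This class is unchanged by equivariant maps which are underlying weak equivalences. It is additive in cofiber sequences, by the additivity theorem for localizing invariants. We must show that $[S^0]=0$.

We will use the following vanishing criterion.
\begin{itemize}
\item[$(*)$] Suppose that $Y=\bigvee_TY_T$ is a wedge of $M$-subobjects indexed by the nonempty finite subsets $T\subseteq X$, with $gY_T=Y_{gT}$. Then $[Y]=0$.
\end{itemize}
Indeed, the functor then factors through $\bigoplus_T\one$, and the stabilizers of the sets $T$ lie in $\F$.

\textbf{Sets of states.} Let $\Delta$ be the nerve of the poset of nonempty finite subsets of $\St$. It is contractible, and $\Delta_+$ has finite rank by Lemma~\ref{lem:automaton}. So $[S^0]=[\Delta_+]$. Let $\Delta_k$ be spanned by the subsets of size at most $k$, and put $Y_k=\Delta_{k+}/\Delta_{(k-1)+}$. For $n=\max_x|\St_x|$, every vertex $x$ maps $\Delta$ into $\Delta_n$, so $\Delta/\Delta_n$ gives the zero functor. Hence
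\[[S^0]=\sum_{k=1}^n[Y_k].\]
Let $S_k$ be the nerve of the poset of nonempty subsets of $\{1,\dots,k\}$, modulo the nerve of the proper ones. Then
\[Y_k=\mathrm{Inj}(\{1,\dots,k\},\St)_+\wedge_{\Sigma_k}S_k.\]
This is a wedge of spheres indexed by the $k$-element subsets $J\subseteq\St$. A vertex $y$ sends the summand $J$ to the summand $yJ$ if it is injective on $J$, and to the base point otherwise.

\textbf{Degeneration.} Let $R_k$ be the quotient of $(\St\times P)^k_+$ by the tuples in which a state is repeated. It has a left action of $M$ and a commuting right action of $P\wr\Sigma_k$, compatibly with $G$. As a pointed right $P\wr\Sigma_k$-set it is free. By Lemma~\ref{lem:automaton}, each $xR_k$ is free on finitely many generators. So $R_k$ defines an equivariant functor $\Theta\colon\I_M\to\Perf(P\wr\Sigma_k)$. For $i=0,1$, consider the composite
\[\I_M\xrightarrow{\ \Theta\ }\Perf(P\wr\Sigma_k)\xrightarrow{\ \ev_i\ }\Perf(\Sigma_k)\xrightarrow{\ -\otimes_{\Sigma_k}S_k\ }\one.\]
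For $i=1$ this is the functor given by $Y_k$. For $i=0$ it is given by an object $Y_k^0$ with the same underlying simplicial $G$-set. The difference is that $y$ now also sends the summand $J$ to the base point whenever $y\in\Far(a)$ for some $(a,D)\in J$. By Lemma~\ref{lem:free}, $[Y_k]=[Y_k^0]$.

\textbf{Triangularity.} Put $T(J)=\bigcup_{(a,D)\in J}a$. If $y$ does not send the summand $J$ of $Y_k^0$ to the base point, then only the first and third cases of Construction~\ref{cons:automaton} occur, so $T(J)\subseteq T(yJ)$. The summands with $|T(J)|\geq j$ therefore form an $M\rtimes G$-subobject for each $j$. This filtration is finite, since cliques have bounded size. On its quotients $M$ preserves $T(J)$, so they satisfy $(*)$. Thus $[Y_k^0]=0$ for all $k$, and $[S^0]=0$.
\end{proof}

\subsection{The obstructions}

In this subsection $X$ is an arbitrary $G$-set and we use the plain variant. Let $\D'=\one\times\one$, pointed by $(\mathbb S,0)$. With $\D\simeq\one\times\one$ pointed by $(\mathbb S,\mathbb S)$ as above, consider
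\[\theta\colon\D'\longrightarrow\D,\qquad(u,v)\longmapsto(u,u\oplus v).\]
It is a map of augmented categories, the augmentations being the first projections. It is a motivic equivalence, since it acts on motives by a unipotent matrix.

\begin{prop}\label{prop:necessary}
If some $g\in G$ has an infinite orbit $O\subseteq X$, then $\N_X\theta$ is not a motivic equivalence.
\end{prop}
\begin{proof}
Restrict along the map $\mathbb Z\to G$ given by $g$, take homotopy orbits, tensor with $\mathbb Q$, and apply Hochschild homology. This is a finitary localizing invariant. The target $\N_X\D$ gives the Hochschild homology of
\[R=C(2^X,\mathbb Q)\rtimes\mathbb Z,\]
where $C$ denotes locally constant functions and $2^X$ is the compact space of subsets of $X$. The points $O$ and $\emptyset$ of $2^X$ are fixed. Hence
\[\tau\Big(\sum_n\varphi_nt^n\Big)=\varphi_1(O)-\varphi_1(\emptyset)\]
is a trace on $R$, and it is nonzero.

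On the other hand, $\N_X\D'\simeq\bigoplus_S\one$, with $S$ running through the finite subsets of $X$. On the summand $S$, the map $\N_X\theta$ factors through $\N_S\D$, equivariantly for the stabilizer $\mathbb Z_S$. So its image in $\mathrm{HH}_0(R)$ lies in the span of the subrings $C(2^S,\mathbb Q)\rtimes\mathbb Z_S$. The trace $\tau$ vanishes on each of them, because $\mathbb Z_S=\mathbb Z$ forces $S\cap O=\emptyset$. The map on $\mathrm{HH}_0$ is therefore not surjective.
\end{proof}

Let $\mathcal Z$ be the category of $\aleph_1$-compact spectra, pointed by $\mathbb S$. By the Eilenberg swindle, $\mathcal Z\to0$ is a motivic equivalence of pointed categories.

\begin{prop}\label{prop:FJ}
\begin{enumerate}
\item Suppose that $\pi_0G$ is a Farrell--Jones group and that every element of $G$ has only finite orbits on $X$. Then $\N_X$ preserves all motivic equivalences of pointed $X$-systems.
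\item Suppose that $G$ is discrete and acts freely on $X\neq\emptyset$. If $\N_X(\mathcal Z\to0)$ is a motivic equivalence, then $G$ is a Farrell--Jones group.
\end{enumerate}
\end{prop}
\begin{proof}
In (1), the virtually cyclic subgroups of $\pi_0G$ lie in $\F_X$. By Recollection~\ref{rec:FJ}, $\sU(\one)$ vanishes in $\Mot(\pi_0G;\F_X)$, and hence in $\Mot(G;\F_X)$. So the latter category is zero, and Corollary~\ref{cor:reduce} applies.

In (2), $\F_X$ is the family of finite subgroups. Apply Lemma~\ref{lem:filtration} to $\one\subseteq\mathcal Z$. The graded pieces with $n>0$ are induced from finite subgroups, so $\one\to\N_X\mathcal Z$ is an $\F_X$-equivalence. As $\N_X0=0$, the hypothesis gives $\Mot(G;\F_X)=0$. We conclude by Recollection~\ref{rec:FJ}.
\end{proof}

\section{Genuine equivariant motives}\label{sec:genuine}

\subsection{Isotropy separation for motivic equivalences}

For a compact Lie group $C$, we use the category $\Cat_C$ of \cite[Thm.~E]{HJS}. Ind-completion identifies it with the compactly generated presentable $C$-categories which are fiberwise stable and on which representation spheres act invertibly. Its colimits are computed fiberwise, since evaluation preserves colimits of presentable parametrized categories \cite{MW}.

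\begin{defn}\label{defn:genuine}
Let $\sO_G$ be the category of orbits $G/C$ with $C$ compact. Its slice over $G/C$ is the orbit category of $C$, and we put
\[\Cat_G=\lim_{G/C\in\sO_G\op}\Cat_C.\]
An object is thus a functor $\sC$ on $\sO_G\op$ whose restriction to each compact subgroup is a perfect equivariant stable category. Karoubi sequences, colimits and $-\otimes\Perf(\mathbb N)$ are fiberwise. Motivic equivalences, in either variant, are defined as in the introduction. For finite $G$, the plain ones agree with those of \cite{HR} by \cite[\S3.1]{HR}.
\end{defn}

For $u\colon U\to V$ in $\sO_G$, write $u_!$ for the left adjoint of restriction. Objects in its image are \emph{properly induced} if $u$ is not invertible. The \emph{geometric fixed points} $\Phi^V\sC$ are the Karoubi quotient of $\sC(V)$ by the properly induced objects. For $V=G/C$ they carry an action of $\mathrm{Aut}(V)=W_GC$.

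\begin{prop}\label{prop:detect}
A map $f$ in $\Cat_G$ is a motivic equivalence if and only if $\Phi^{G/C}f$ is a motivic equivalence in $\Cat(W_GC)$ for every compact $C\leq G$.
\end{prop}
\begin{proof}
The functor $\Phi^V$ preserves colimits and commutes with $-\otimes\Perf(\mathbb N)$. It also preserves fully faithful maps. Indeed, $\Ind\Phi^V\sC$ is the image of the localization $\widetilde{E\mathcal P}\otimes-$ for the family $\mathcal P$ of proper subgroups, and all maps commute with this localization; compare \cite[\S2.3]{HR}. So $\Phi^V$ is admissible, which gives one implication.

For the converse, give $G/C$ the ordinal rank $\omega\cdot\dim C+|\pi_0C|$. Noninvertible maps of orbits strictly increase the rank. The orbits of rank $\alpha$ therefore form a groupoid $j\colon\sO_\alpha\subseteq\sO_G$, which is a disjoint union of spaces $BW_GC$.

Let $\sC_{<\alpha}\subseteq\sC$ be generated by the objects induced from orbits of rank less than $\alpha$. This is an object of $\Cat_G$: its Ind-completion is the image of $E_{\alpha+}\otimes-$, where $E_\alpha$ is the universal space for these orbits. The filtration is exhaustive and continuous at limit ordinals. By transfinite induction, it suffices to show that $f$ induces a motivic equivalence on each
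\[\mathrm{gr}_\alpha\sC=\sC_{<\alpha+1}/\sC_{<\alpha}.\]
Note that $j^*\mathrm{gr}_\alpha\sC$ is the collection of the $\Phi^V\sC$ for $V\in\sO_\alpha$. We will recover $\mathrm{gr}_\alpha\sC$ from this collection by an admissible functor.

For $\E\colon\sO_\alpha\op\to\Cat$, form the right Kan extension
\[(j_*\Ind\E)(V)=\lim_{U\in(\sO_\alpha)_{/V}}\Ind\E(U).\]
This is a limit over a groupoid, so it is also the colimit in presentable categories, and it is compactly generated. The restriction functors have both adjoints, which satisfy base change. They preserve compact objects, because the fibers of $(\sO_\alpha)_{/V'}\to(\sO_\alpha)_{/V}$ are compact manifolds of the form $(C/C')^L$. A representation sphere acts through its fixed points, which are spheres, so it acts invertibly. Hence $\Psi\E=(j_*\Ind\E)^\omega$ lies in $\Cat_G$. Its values are colimits of $\E$ over groupoids, so $\Psi$ is admissible.

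Now let $\B=\mathrm{gr}_\alpha\sC$. We claim that the unit $\Ind\B\to j_*j^*\Ind\B$ is an equivalence. Since $\B$ vanishes in rank less than $\alpha$, the unit at $V$ is restriction along the monomorphism $E_{\alpha+1}\times V\to V$. By base change it has a fully faithful left adjoint. It is conservative, because $\B(V)$ is generated by objects induced from rank $\alpha$. This proves the claim.

Thus $\mathrm{gr}_\alpha f\simeq\Psi((\Phi^Vf)_V)$. This is a direct sum, over the components of $\sO_\alpha$, of admissible functors applied to motivic equivalences.
\end{proof}

\subsection{Norms and their geometric fixed points}

\begin{cons}\label{cons:norm}
Let $H\leq G$ be open and $X=G/H$, so that $\sO_H\simeq(\sO_G)_{/X}$. For $V=G/C$, let $I_V\cong C\backslash X$ be the set of orbits in $V\times X$. Each of them is an object of $\sO_H$ and a finite covering of $V$. So a finite subset $S\subseteq I_V$ determines a finite covering $w_S$ of $V$.

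For $\A\in\Cat_H$, \cite[Thms.~A, B and E]{HJS} provide the norm $(w_S)_\otimes\A\in\Cat_C$. Its Ind-completion corepresents the distributive functors out of the indexed product $(w_S)_*\Ind\A$. These are the functors which, after every base change, turn a colimit indexed by $\J$ into a colimit indexed by $(w_S)_*\J$. This universal property is stable under base change.

If $\A$ is pointed, inserting base points makes these norms functorial in $S$, and we set
\[\res^G_C\N_H^G\A=\colim_{S\subseteq I_V\text{ finite}}(w_S)_\otimes\A.\]
For $V'\to V$, the preimages of finite subsets of $I_V$ are cofinal among the finite subsets of $I_{V'}$. So these objects solve a universal problem which is compatible with restriction, and they assemble to a pointed object $\N_H^G\A\in\Cat_G$. For finite index no base point is needed, and for compact $G$ we recover the norms of \cite{HR,HJS}.
\end{cons}

\begin{lem}\label{lem:phinorm}
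For $V=G/C$ there is a natural equivalence in $\Cat(W_GC)$
\[\Phi^V\N_H^G\A\simeq\N_{I_V}\big((\Phi^U\A)_{U\in I_V}\big).\]
\end{lem}
\begin{proof}
Let $w\colon\coprod_{U\in S}U\to V$ be any finite covering. We show that the canonical functor $\prod_U\A(U)\to(w_\otimes\A)(V)$ induces an equivalence
\begin{equation}\label{eq:phi}
\bigotimes_{U\in S}\Phi^U\A\xrightarrow{\ \simeq\ }\Phi^Vw_\otimes\A.
\end{equation}
This map is natural in isomorphisms of coverings and in the insertion of base points, so the lemma follows by passing to the colimit.

For a presentable stable category $\E$, let $s_*\E$ be the $C$-category with value $\E$ at $V$ and zero at all other orbits. A $C$-functor $\J\to s_*\E$ is the same as a functor $\J(V)\to\E$, and its colimit is the ordinary colimit over $\J(V)$. A $C$-functor $\Ind\sC\to s_*\E$ preserves $C$-colimits exactly when its value at $V$ preserves colimits and kills the properly induced objects. Such functors are corepresented by $\Ind\Phi^V\sC$.

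Take $\sC=w_\otimes\A$. By the universal property of the norm, these functors correspond to the functors $\varphi\colon\prod_U\Ind\A(U)\to\E$ for which
\[\colim_{\prod_U\J_U(U)}\varphi\big((\partial_U)_U\big)\xrightarrow{\ \simeq\ }\varphi\big((\colim\partial_U)_U\big)\]
for all parametrized diagrams $\partial_U\colon\J_U\to\Ind\A$ over the orbits $U$. The conditions after a noninvertible base change are vacuous. The displayed condition can be tested one variable at a time. By the previous paragraph, applied to $U$, it says that in each variable $\varphi$ preserves colimits and kills properly induced objects. Such $\varphi$ are corepresented by $\bigotimes_U\Ind\Phi^U\A$.
\end{proof}

\subsection{Proofs of the main results}\label{subsec:proofs}

Let $f$ be a motivic equivalence in $\Cat_H$. The stabilizer in $W_GC$ of an orbit $U\in I_V$ acts on $\Phi^U$ through the automorphisms of $U$ in $\sO_H$. So by Proposition~\ref{prop:detect}, the maps $\Phi^Uf$ form a motivic equivalence of $I_V$-systems. By the same proposition and Lemma~\ref{lem:phinorm},
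\begin{equation}\label{eq:reduce}
\N_H^Gf\text{ is a motivic equivalence}\iff\N_{I_V}\big((\Phi^Uf)_U\big)\text{ is one for every }V.
\end{equation}
Geometric fixed points preserve the unit, and hence base points and augmentations. They also preserve fully faithful maps.

\begin{proof}[Proof of Theorem~\ref{A}]
Combine \eqref{eq:reduce} with Theorem~\ref{thm:finite} for (1), and with Corollary~\ref{cor:derived} for (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $H$ is commensurated, then $X=G/H$ is a commensurated $G$-set. In the normalizer of $C$, the stabilizer of an orbit $Cx$ preserves a nonempty finite subset of $X$, so all its orbits on $X$ are finite. Hence $I_V=C\backslash X$ is a commensurated $W_GC$-set.

Next, every element of $G$ has a positive power in $H$ if and only if every element has only finite orbits on $X$, as one sees by conjugating. In that case every element of $W_GC$ has only finite orbits on $I_V$. So (2), and sufficiency in (1), follow from \eqref{eq:reduce} and Theorem~\ref{thm:infinite}.

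For necessity, let $H$ be any open subgroup, and tensor $\theta$ with the unit of $\Cat_H$. This is a motivic equivalence of augmented categories. Now apply \eqref{eq:reduce} at $V=G/e$, together with Proposition~\ref{prop:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Part (1) follows from \eqref{eq:reduce}, Proposition~\ref{prop:FJ}(1) and the necessity just proved. It contains one implication of (2).

Conversely, suppose that $\N_e^G$ preserves all motivic equivalences of pointed categories. Then $G$ is a torsion group by Theorem~\ref{B}. Each $W_GC$ acts freely on $I_V=C\backslash G$. Applying \eqref{eq:reduce} to $\mathcal Z\to0$ and using Proposition~\ref{prop:FJ}(2), we find that $W_GC$ is a Farrell--Jones group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
In (1), the normed structure of \cite{HJS} is a product-preserving functor on a category of spans. Its structure maps are composites of restrictions, tensor products and finite-index norms. Restrictions are admissible. Tensor products preserve motivic equivalences by Proposition~\ref{prop:detect} and \eqref{eq:phi} for a trivial covering. Norms do so by Theorem~\ref{A}. Dwyer--Kan localization preserves finite products, so it may be applied objectwise, and uniqueness follows from its universal property.

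For (2), we use two facts from \cite[\S2]{RSW}. Every map in $\Cat$ factors as a fully faithful functor followed by a motivic equivalence. Also, fully faithful functors are stable under pushout. Factor the fold map as $\one\oplus\one\to\mathrm{Cyl}\to\one$ in this way, and tensor with the unit of $\Cat_H$.

For pointed $\A$, let $\widetilde\A=\mathrm{Cyl}\amalg_{\one}\A$, glued along one end and pointed by the other. The map $\one\oplus\A\to\widetilde\A$ is a pushout of $\one\oplus\one\to\mathrm{Cyl}$, so it is fully faithful. The quotient $\widetilde\A/\A\simeq\mathrm{Cyl}/\one$ is killed by all finitary localizing invariants. Hence the pointed retraction $\widetilde\A\to\A$ is a motivic equivalence. Put $\mathbb L\N_H^G\A=\N_H^G\widetilde\A$. Both claims now follow from Theorem~\ref{A}(2), with $\one$ as the common full subcategory.
\end{proof}

\appendix
\section{Periodic actions on graphs}\label{app}

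We prove the statement used in Lemma~\ref{lem:free}, in the plain variant. It relies on the following theorem of Willis \cite{Wil}: in a totally disconnected locally compact group, the elements which generate a relatively compact subgroup form a closed set.

\begin{appprop}\label{prop:tree}
Let a discrete group $G$ act on a locally finite quiver $Q$ with finitely many orbits, and suppose that every element has only finite orbits. Let $\F$ be the family of subgroups with a finite orbit of vertices. Then $\sU\Perf(|Q|)=0$ in $\Mot(G;\F)$.
\end{appprop}
\begin{proof}
The category $\Perf(|Q|)$ is a sum of categories induced from stabilizers of components. So we may assume that $Q$ is connected. Let $T$ be its universal covering tree. The group $\Gamma=\pi_1(|Q|_{hG})$ acts on $T$, and the kernel of $\phi\colon\Gamma\to G$ is the deck group.

We have $\Perf(|Q|)\simeq\phi_!\one$, where $\phi_!$ takes homotopy orbits under the deck group. This functor is admissible, and it sends objects induced from $L$ to objects induced from $\phi(L)$. So it suffices to show that $\sU(\one)=0$ in $\Mot(\Gamma;\phi^*\F)$, where $\phi^*\F=\{L:\phi(L)\in\F\}$.

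Now $\one$ is the filtered colimit of the $\ind_{\Gamma'}^\Gamma\one$ over the finitely generated subgroups $\Gamma'$. The end compactification $\overline T$ is a compact Euclidean retract. By Recollection~\ref{rec:FJ}(2), it is enough to construct almost equivariant maps from $\overline T$ to $\Gamma$-complexes of bounded dimension with stabilizers in $\phi^*\F$. Fix $n\geq1$.

\textbf{A uniform period.} We claim that there is $q\geq1$ with the following property: if $g\in G$ moves a vertex $v$ of $Q$ by at most $n$, then $g^q$ fixes all edges at $v$.

Let $\overline G$ be the closure of the image of $G$ in the totally disconnected locally compact group $\mathrm{Aut}(Q)$. By Willis's theorem, every element of $\overline G$ has only finite orbits. For fixed $v$, the set $\{g\in\overline G:d(v,gv)\leq n\}$ is compact. It is covered by the increasing open sets on which $g^{k!}$ fixes the edges at $v$, and hence by one of them. There are finitely many orbits of vertices, so the claim follows. Put $p=q\cdot n!$.

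\textbf{Periodic windows.} A \emph{ray} is a sequence $\gamma=(\gamma_0,\gamma_1,\dots)$ of vertices of $T$ which follows a geodesic at unit speed, either forever or until it becomes constant. Its \emph{window} at $i$ is $(\gamma_i,\dots,\gamma_{i+p+1})$. Call a window \emph{periodic} if it is constant, or if it is a geodesic whose first and last oriented edges have the same image in $Q$.

The \emph{axis} of a constant window is its vertex. For any other periodic window, a unique deck transformation carries the first edge to the last. It translates along a line, which we call the axis of the window. Every axis has finite image in $Q$. Consecutive periodic windows of a ray have the same axis: either both are constant, or both deck transformations send $\gamma_{i+1}$ to $\gamma_{i+p+1}$.

Suppose that the windows at $i$ and $i+j$ lie in one $\Gamma$-orbit, where $1\leq j\leq n$. Then they are periodic. To see this, note that they contain equally many nonconstant steps, so both are constant or both are geodesics. In the second case, let $e_k$ be the image in $Q$ of the oriented edge $(\gamma_k,\gamma_{k+1})$. Some $g\in G$ satisfies $ge_k=e_{k+j}$ for $i\leq k\leq i+p$. As $q$ divides $p/j$, we get $e_{i+p}=g^{p/j}e_i=e_i$.

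\textbf{Markers.} List the finitely many $\Gamma$-orbits of nonperiodic windows as $O_1,\dots,O_r$. Given a ray, we mark indices in $r$ stages. At stage $k$, mark each index whose window lies in $O_k$, unless it is within distance $n$ of an index marked at an earlier stage. By the previous paragraph, marked indices are more than $n$ apart. Every index with a nonperiodic window is within distance $n$ of a marked one. Whether $i$ is marked depends only on the windows at indices within distance $rn$ of $i$.

Define a label $\lambda_i(\gamma)$ as follows. If some marked index lies within distance $n$ of $i$, take the vertex $\gamma_j$ for the least such index $j$. Otherwise take the axis of the window at $i$. Let $m=(r+1)n$, and let $\sigma$ be the shift of rays. Then $\lambda_i(\sigma\gamma)=\lambda_{i+1}(\gamma)$ for $i\geq m$.

At most four labels occur for $m\leq i<m+n$. Indeed, at most three marked indices lie within distance $n$ of this interval. The indices in it which are not near a marked one form a subinterval, and so share one axis.

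\textbf{The maps.} Let $W_n$ be the $7$-skeleton of the full simplex on the $\Gamma$-set of vertices and axes. The stabilizer of a simplex preserves a nonempty finite set of vertices of $Q$, so it lies in $\phi^*\F$. The assignment
\[f(\gamma)=\frac1n\sum_{m\leq i<m+n}\lambda_i(\gamma)\]
is equivariant and lands in the $3$-skeleton. It depends only on an initial segment of $\gamma$ of fixed length, and $\|f(\gamma)-f(\sigma\gamma)\|_1\leq2/n$.

For a vertex $v$ and a vertex or end $\xi$ of $T$, let $f_v(\xi)$ be the value of $f$ on the ray from $v$ to $\xi$. Extend affinely over the edges to get $f_v\colon\overline T\to W_n$. This is continuous, because it is constant on each component of the complement of a large ball. If $v$ and $v'$ are adjacent, one of the two rays to $\xi$ is the shift of the other. So $\|f_v-f_{v'}\|_1\leq2/n$ everywhere. Since $gf_v(\xi)=f_{gv}(g\xi)$, we obtain
\[\sup_{\xi\in\overline T}\|f_v(g\xi)-gf_v(\xi)\|_1\leq\frac{2\,d(v,gv)}{n}\qquad\text{for all }g\in\Gamma.\]
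Fixing $v$ and letting $n\to\infty$ gives the required maps.
\end{proof}

\begin{thebibliography}{CEKN}
\bibitem[Bar]{Bar} A.~Bartels, \emph{K-theory and actions on Euclidean retracts}, Proc. ICM, Rio de Janeiro, 2018.
\bibitem[BGT]{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic K-theory}, Geom. Topol. 17 (2013), 733--838.
\bibitem[Bun]{Bun} U.~Bunke, \emph{K-theory of crossed products via homotopy theory}, preprint, 2023.
\bibitem[BKW]{BKW} U.~Bunke, D.~Kasprowski and C.~Winges, \emph{On the Farrell--Jones conjecture for localising invariants}, arXiv:2111.02490.
\bibitem[CF]{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.
\bibitem[CEKN]{CEKN} S.~Chakraborty, S.~Echterhoff, J.~Kranz and S.~Nishikawa, \emph{K-theory of noncommutative Bernoulli shifts}, Math. Ann. 388 (2024).
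\bibitem[Efi]{Efi} A.~Efimov, \emph{Rigidity of the category of localizing motives}, arXiv:2510.17010.
\bibitem[HJS]{HJS} K.~Hilman, B.~Juran and N.~Stewart, \emph{Normed idempotence of spectra and distributivity in equivariant higher algebra}, arXiv:2610.22074.
\bibitem[HR]{HR} K.~Hilman and M.~Ramzi, \emph{Equivariant localizing motives and multiplicative norms on algebraic K-theory}, arXiv:2603.15873.
\bibitem[Izu]{Izu} M.~Izumi, \emph{The K-theory of the flip automorphisms}, Adv. Stud. Pure Math. 80 (2019).
\bibitem[KN]{KN} J.~Kranz and S.~Nishikawa, \emph{Bernoulli shifts on additive categories and algebraic K-theory of wreath products}, arXiv:2401.14806.
\bibitem[Kri]{Kri} W.~Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems 2 (1982), 195--202.
\bibitem[KM]{KM} P.~Kropholler and A.~Martino, \emph{Graph-wreath products and finiteness conditions}, J. Pure Appl. Algebra 220 (2016).
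\bibitem[Li]{Li} X.~Li, \emph{K-theory for generalized Lamplighter groups}, arXiv:1803.03936.
\bibitem[Man]{Man} A.~Manning, \emph{Axiom A diffeomorphisms have rational zeta functions}, Bull. London Math. Soc. 3 (1971), 215--220.
\bibitem[MW]{MW} L.~Martini and S.~Wolf, \emph{Presentability and topoi in internal higher category theory}, preprint.
\bibitem[RSW]{RSW} M.~Ramzi, V.~Sosnilo and C.~Winges, \emph{Every motive is the motive of a stable $\infty$-category}, arXiv:2503.11338.
\bibitem[Wil]{Wil} G.~Willis, \emph{Totally disconnected groups and proofs of conjectures of Hofmann and Mukherjea}, Bull. Austral. Math. Soc. 51 (1995), 489--494.
\end{thebibliography}

\end{document}
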